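\documentclass[12pt]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Almost isometric invariants of bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p>0$ be different from an even integer. Deng, Ning, Wang and Zhou showed that a bounded domain $D$ in a large class is determined by the isometry type of $A^p(D)$. We extend their theorem, for the same domains, to normalized isomorphisms of distortion $1+\eps$, with an error of the optimal order $\eps$. We show that the normalization cannot be dropped in general, but that Banach--Mazur distance one alone forces holomorphic equivalence if one of the domains is strongly pseudoconvex or homogeneous. For a class containing all convex and all strongly pseudoconvex domains, every isomorphism of small distortion $1+\eps$ gives a diffeomorphism which is holomorphic up to $O(\eps)$.
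\end{abstract}

\maketitle

\section{Introduction}

A bounded domain can often be recovered from a normed space of holomorphic functions on it, even if that space has no multiplication. For $L^p$ norms, the results of this kind recalled below require the norms to agree exactly. In this paper they are only required to agree up to a factor close to $1$.

Throughout, $p>0$ is not an even integer. For a domain $D\subset\C^n$, let $A^p(D)$ be the space of holomorphic functions with $\|\phi\|:=(\int_D|\phi|^p)^{1/p}<\infty$, and put
$$k_D(z)=\sup_{\|\phi\|\le1}|\phi(z)|,\qquad
\beta_D(z;X)=\frac1{k_D(z)}\,\inf_{c\in\C}\ \sup_{\|\phi\|\le1}|d\phi_z(X)-c\phi(z)|.$$
Thus $k_D^2$ is the $p$-Bergman kernel of \cite{DNWZ}, and for $p\ge1$, $\beta_D$ is the $p$-Bergman metric of \cite{CZ}. For two domains $D_1,D_2$ we write $k_j$ and $\beta_j$. The unit ball is denoted by $\B$ or $\B^n$, the unit disc by $\Delta$, and the holomorphic Jacobian by $J$. Strongly pseudoconvex domains are bounded and have $C^2$ boundary.

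A bounded domain $D$ is \emph{$A^p$-complete} if there is no strictly larger domain $\tilde D$ for which restriction $A^p(\tilde D)\to A^p(D)$ is a surjective isometry. It is of \emph{boundary blow down type} (BBDT) if there are a complex manifold $M$, a nonempty hypersurface $A\subset M$ which is the polar set of a meromorphic function, and a holomorphic map $M\to\C^n$ sending $M\setminus A$ biholomorphically onto $D$ and $A$ into $\partial D$. For example, bounded pseudoconvex domains with H\"older boundary are $A^p$-complete and not of BBDT \cite{DNWZ}. Building on \cite{Mar,DWZZ}, Deng, Ning, Wang and Zhou proved the following.

\begin{thm}[\cite{DNWZ}]\label{thm:old}
Let $D_1,D_2$ be bounded, $A^p$-complete and not of BBDT. For every surjective linear isometry $T:A^p(D_1)\to A^p(D_2)$ there are a biholomorphic map $F:D_1\to D_2$, a single-valued branch of $J_F^{2/p}$ and a constant $|\lambda|=1$ such that $(T\phi\circ F)J_F^{2/p}=\lambda\phi$ for all $\phi$.
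\end{thm}

We call a linear bijection $T$ an \emph{$\eps$-isometry} ($0\le\eps\le1$) if $\|T\|,\|T^{-1}\|\le1+\eps$. Two spaces are \emph{almost isometric} if there is an $\eps$-isometry between them for every $\eps>0$, that is, if their Banach--Mazur distance is $1$. Our first result extends Theorem \ref{thm:old}, for the same domains and exponents.

\begin{thm}\label{thm:main}
Let $D_1,D_2$ be bounded, $A^p$-complete and not of BBDT. Fix $b\in D_2$, $\eta>0$ and a domain $U\Subset D_1$. There are $\eps_0,C>0$ with the following property. If there is an $\eps$-isometry $T:A^p(D_1)\to A^p(D_2)$ with $\eps\le\eps_0$ and $|T1(b)|\ge\eta$, then $D_1$ and $D_2$ are biholomorphic. Moreover, if $w_1,\dots,w_n$ are the coordinates of $D_2$, then $F=(T^{-1}w_1,\dots,T^{-1}w_n)/T^{-1}1$ embeds $U$ holomorphically in $D_2$, and for a single-valued branch of $J_F^{2/p}$ and a constant $|\lambda|=1$,
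$$|T\phi(F(z))J_F(z)^{2/p}-\lambda\phi(z)|\le C\eps\|\phi\|,\qquad z\in U,\ \phi\in A^p(D_1).$$
\end{thm}

For $\eps=0$ the normalization $|T1(b)|\ge\eta$ holds for suitable $b$ and $\eta$, and we get back the identity of Theorem \ref{thm:old}. The example $T=(1+\eps)I$ shows that the order $\eps$ is optimal. A hypothesis on just one of the domains removes the normalization.

\begin{thm}\label{thm:rigid}
Let $D_1$ be a bounded domain, and assume one of the following:
\begin{itemize}
\item[(a)] $D_1$ is strongly pseudoconvex;
\item[(b)] $D_1$ is homogeneous;
\item[(c)] $D_1$ is simply connected, $D_1/\operatorname{Aut}(D_1)$ is compact, and $p<2$.
\end{itemize}
Let $D_2$ be any bounded domain, of any dimension. If $A^p(D_1)$ and $A^p(D_2)$ are almost isometric, then they are isometric. If in addition $D_2$ is $A^p$-complete and not of BBDT, then $D_1$ and $D_2$ are biholomorphic.
\end{thm}

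One would like to replace ``isometric'' by ``almost isometric'' in Theorem \ref{thm:old} with no further hypothesis. This is impossible, even for domains which are uniformly good in the following sense.

\begin{defn}
Let $s>0$. An \emph{$s$-chart} of $D\subset\C^n$ at $a\in D$ is a pair $(u,e)$, where $u:D\to\C^n$ is injective and holomorphic, $u(a)=0$, $u(D)\supset\B$, the functions $e,u_1e,\dots,u_ne$ lie in the closed unit ball of $A^p(D)$, and $|e(a)|^p\ge s|J_u(a)|^2$. We call $D$ \emph{$(p,s)$-regular} if it has an $s$-chart at every point, and \emph{$p$-regular} if this holds for some $s$.
\end{defn}

Bounded convex domains and bounded homogeneous domains are $(p,s)$-regular with $s=s(n,p)$. Strongly pseudoconvex domains are $p$-regular. So is every domain whose squeezing function has a positive lower bound, provided that it is simply connected or that $p<2$. See \S\ref{sec:reg}.

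\begin{thm}\label{thm:counter}
For every $n\ge1$ there are uncountably many pairwise non-biholomorphic bounded domains in $\C^n$ which, for every $p$, are $p$-regular, $A^p$-complete and not of BBDT, and have pairwise almost isometric spaces $A^p$.
\end{thm}

In particular, the normalization in Theorem \ref{thm:main} is necessary. What survives without it is a global estimate with uniform constants. Below, $\bar\partial F$ is the antilinear part of $dF$.

\begin{thm}\label{thm:unif}
Let $D_1\subset\C^n$ and $D_2\subset\C^m$ be bounded and $(p,s)$-regular. If $p>2$, assume also that $D_1$ is biholomorphic to a convex domain or is strongly pseudoconvex. There are $\eps_0,C>0$ such that, if $T:A^p(D_1)\to A^p(D_2)$ is an $\eps$-isometry with $\eps\le\eps_0$, then $n=m$ and there is a diffeomorphism $F:D_1\to D_2$ satisfying, for all $z$, $X$ and $\phi$,
\begin{itemize}
\item[(1)] $\beta_2(F(z);\bar\partial F(X))\le C\eps\,\beta_1(z;X)$,
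\item[(2)] $|\beta_2(F(z);dF(X))-\beta_1(z;X)|\le C\eps\,\beta_1(z;X)$,
\item[(3)] $\bigl|\,|T\phi(F(z))|\,|\det_{\mathbb R}dF(z)|^{1/p}-|\phi(z)|\,\bigr|\le C\eps\|\phi\|k_1(z)$.
\end{itemize}
The constants depend only on $n,m,p,s$, except that in the strongly pseudoconvex case with $p>2$, $\eps_0$ may depend on $D_1$.
\end{thm}

For convex domains the constants therefore depend only on $p$ and the dimensions. In \S\ref{sec:ex} we show that the order $\eps$ in (1) is optimal for $p\ge1$, and that the dependence on $s$ cannot be removed.

For the supremum norm, almost isometries of spaces of holomorphic functions were studied by Rochberg \cite{Roc} and Jarosz \cite{Jar}. To our knowledge, the corresponding question for $A^1$ of a Riemann surface goes back to Fletcher and Markovic \cite{FM}. As in \cite{Mar,DWZZ,DNWZ}, we obtain $F$ as a quotient of holomorphic functions and study it through Rudin's equimeasurability theorem \cite{Rud}. There are two main new steps. One is a choice of test functions which turns approximate equimeasurability into pointwise estimates with no loss in $\eps$ (Proposition \ref{prop:local}). The other shows that an almost isometry cannot spread a concentrated function thinly over the domain (Proposition \ref{prop:conc}). Theorem \ref{thm:old} is used in the proofs of Theorems \ref{thm:main} and \ref{thm:rigid}.

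We do not know whether the additional hypothesis for $p>2$ in Theorem \ref{thm:unif} is needed, or to what extent regularity of only one domain suffices there. Even integers $p$ are not treated.

\section{A quantitative equimeasurability lemma}

An approximate form of Rudin's theorem appears in \cite{FLMT}. We need a linear bound for smooth test functions. It comes from the classical inversion of the cosine transform by spherical harmonics (cf.\ \cite{Kol}).

\begin{lem}\label{lem:equi}
For $N,R\ge1$ there are $l=l(N,p)$ and $C=C(N,p,R)$ with the following property. Let $T:A^p(D_1)\to A^p(D_2)$ be an $\eps$-isometry, let $\phi_0\ne0,\phi_1,\dots,\phi_N$ have norm at most $R$, and let $H\in C_c^\infty(R\B^N)$. Then
$$\left|\int_{D_1}H\Bigl(\frac{\phi_1}{\phi_0},\dots,\frac{\phi_N}{\phi_0}\Bigr)|\phi_0|^p-\int_{D_2}H\Bigl(\frac{T\phi_1}{T\phi_0},\dots,\frac{T\phi_N}{T\phi_0}\Bigr)|T\phi_0|^p\right|\le C\eps\|H\|_{C^l}.$$
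\end{lem}

\begin{proof}
Regard functions on $\mathbb P^N$ as functions on the unit sphere of $\C^{N+1}$, with its invariant probability measure $d\xi$, and put $\mathcal Cf(x)=\int|\langle x,\xi\rangle|^pf(\xi)\,d\xi$. By Schur's lemma, $\mathcal C$ acts by a scalar $c_j$ on the $j$-th eigenspace of the Laplacian of $\mathbb P^N$, whose eigenvalue is proportional to $j(j+N)$. This eigenspace contains the Jacobi polynomial
$$(1-t)^{1-N}\frac{d^j}{dt^j}\bigl[t^j(1-t)^{j+N-1}\bigr],\qquad t=|\xi_0|^2,$$
and $t$ has density $N(1-t)^{N-1}$ on $[0,1]$. Evaluating at $x=(1,0,\dots,0)$ and integrating by parts $j$ times gives
$$c_j=N!\,\Gamma(q+1)\,\frac{q(q-1)\cdots(q-j+1)}{\Gamma(q+j+N+1)},\qquad q=p/2.$$
As $q$ is not an integer, $|c_j|\ge c(1+j)^{-p-N-1}$. So $\mathcal C$ is invertible on $C^\infty(\mathbb P^N)$, and $\|\mathcal C^{-1}h\|_{L^2}\le C\|h\|_{C^l}$ for $l\ge p+N+1$.

The function $|x_0|^pH(x_1/x_0,\dots,x_N/x_0)$ is smooth off the origin and $p$-homogeneous. It therefore equals $\mathcal Cf$ on $\C^{N+1}$, with $\|f\|_{L^1}\le C\|H\|_{C^l}$. By Fubini's theorem the difference of the two integrals is $\int(\|\phi_\xi\|^p-\|T\phi_\xi\|^p)f(\xi)\,d\xi$, where $\phi_\xi=\sum\bar\xi_j\phi_j$. The lemma follows.
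\end{proof}

\section{The local holomorphic map associated to an almost isometry}

In this section $D$, $D_1\subset\C^n$ and $D_2\subset\C^m$ are arbitrary bounded domains. Every point has an $s$-chart with $u$ affine and $e$ constant, and $s$ can be chosen uniformly on compact sets. Unless stated otherwise, the constants $c,C$ and those implied by $\asymp$ and $O(\cdot)$ depend only on the dimensions, $p$, $s$, and the number $\eta$ when it is given. We always take $\eps$ small in terms of these constants.

On the projective space of the dual $A^p(D)^*$ we use the distance
$$d(\ell,\ell')=\min_{|\lambda|=1}\Bigl\|\frac{\ell}{\|\ell\|}-\lambda\frac{\ell'}{\|\ell'\|}\Bigr\|.$$
Composition with an $\eps$-isometry changes $d$ by a factor at most $8$. We identify $z\in D$ with the evaluation functional $\ev_z$, and write $B(z,\sigma)$ for $d$-balls in $D$. For a chart $(u,e)$ we put $U(t)=\{z\in D:|u(z)|<t\}$.

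\begin{lem}\label{lem:chart}
There is $r\in(0,1/16]$ such that every $s$-chart $(u,e)$ has the following properties.
\begin{itemize}
\item[(1)] On $U(8r)$ we have $|e|\asymp k_D\asymp|J_u|^{2/p}$, and
$$\phi=(h_\phi\circ u)\,e,\qquad |e|^p=(\rho\circ u)|J_u|^2,$$
where $h_\phi$ is holomorphic, $|h_\phi|\le C\|\phi\|$, $\log\rho$ is pluriharmonic and $|\log\rho|\le C$.
\item[(2)] If $z\in U(4r)$, $\|\ell\|=1$ and $d(z,\ell)\le c$, then $|\ell(e)|\ge c$ and $|\ell(ue)/\ell(e)-u(z)|\le Cd(z,\ell)$.
\item[(3)] $d(z,z')\asymp\min\{1,|u(z)-u(z')|\}$ for $z\in U(4r)$ and all $z'\in D$.
\end{itemize}
\end{lem}

\begin{proof}
On $\B$ put $\tilde\phi=(\phi\circ u^{-1})J_{u^{-1}}^{2/p}$. Its $L^p$ norm is at most $\|\phi\|$, so $|\tilde\phi|\le C\|\phi\|$ on $\frac34\B$. Since $|\tilde e(0)|\ge s^{1/p}$, Cauchy's estimate gives $|\tilde e|\ge s^{1/p}/2$ on $8r\B$ for small $r$. This proves (1), with $h_\phi=\tilde\phi/\tilde e$ and $\rho=|\tilde e|^p$.

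For (2) we may assume $\|\ell-\ev_z/k_D(z)\|=d(z,\ell)$, and we apply this functional to $e$ and $u_ie$. The lower bound in (3) follows from (2). The upper bound holds because
\begin{equation}\label{eq:L}
L:8r\B\to A^p(D)^*,\qquad L(x)\phi=h_\phi(x),
\end{equation}
is holomorphic with $1\le\|L\|\le C$, hence Lipschitz on $6r\B$.
\end{proof}

We fix one $r$ which serves in both dimensions $n$ and $m$. Given an $\eps$-isometry $T:A^p(D_1)\to A^p(D_2)$ and an $s$-chart $(v,e')$ of $D_2$ at a point $b$, we put
\begin{equation}\label{eq:G}
g=T^{-1}e',\qquad G=T^{-1}(ve')/g .
\end{equation}

\begin{prop}\label{prop:local}
Let $(u,e)$ be an $s$-chart of $D_1$ at $a$, and suppose that
\begin{equation}\label{eq:hyp}
|g(a)|\ge\eta k_1(a),\qquad |G(a)|\le r.
\end{equation}
There are $\eps_0,\tau>0$, depending only on $n,m,p,s,\eta$, such that for $\eps\le\eps_0$ we have $n=m$ and the following holds on $U(\tau)$. The map $G$ is holomorphic, $|G|<2r$, $|G(z)-G(z')|\asymp|u(z)-u(z')|$, and $F=v^{-1}\circ G$ satisfies, for a constant $|\lambda|=1$,
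\begin{equation}\label{eq:formula}
|T\phi(F(z))J_F(z)^{2/p}-\lambda\phi(z)|\le C\eps\|\phi\|k_1(z),\qquad\phi\in A^p(D_1).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1. Comparison of evaluations.} For later use, let $z_0$ be any point with $|u(z_0)|\le r$ which satisfies \eqref{eq:hyp} in place of $a$, and put $W(t)=\{|u-u(z_0)|<t\}$. By Lemma \ref{lem:chart}(1) and Cauchy's estimate, there is a constant $t_1\le r/3$ such that $|g|\asymp|e|$ and $|G|<2r$ on $W(3t_1)$.

Fix $z\in W(t_1)$ and $\|\phi\|\le1$, and write $T\phi=(h\circ v)e'$ on $\{|v|<8r\}$. We apply Lemma \ref{lem:equi} with denominator $\phi_0=g$ and numerators $T^{-1}(ve'),\,e,\,ue,\,\phi$. Denote the corresponding variables by $(x,y_0,y,t)\in\C^m\times\C\times\C^n\times\C$, and take
$$H=\frac{\kappa(y/y_0-u(z))}{\rho(y/y_0)}\,|y_0|^p\,\theta(x,y_0,t)\,\bigl(t-h(x)\bigr).$$
Here $\kappa\in C_c^\infty(t_1\B^n)$ is radial with integral $1$, and $\theta\in C_c^\infty(4r\B^m\times\C^*\times\C)$ is a fixed function equal to $1$ on $\{|x|\le2r,\ C^{-1}\le|y_0|\le C,\ |t|\le C\}$. For large $C$ this set contains the values of $(G,e/g,\phi/g)$ on $W(3t_1)$. We have $\|H\|_{C^l}\le C$.

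On $D_2$ we have $x=v$, and $t=h(x)$ whenever $|x|<4r$. So the integral over $D_2$ vanishes. On $D_1$ we have $y/y_0=u$, and by the mean value property the integral equals
$$\int\kappa(u-u(z))\,(\phi/g-h\circ G)\,|J_u|^2=(\phi/g-h\circ G)(z).$$
Hence, for all $\phi$,
\begin{equation}\label{eq:ratio}
\left|\frac{\phi}{g}-\frac{T\phi}{e'}\circ F\right|\le C\eps\|\phi\|\qquad\text{on }W(t_1).
\end{equation}

\emph{Step 2. Dimension and injectivity.} Put $g'=Te$ and $G'=T(ue)/g'$. Taking $\phi=e$ and $\phi=u_ie$ in \eqref{eq:ratio}, we get
\begin{equation}\label{eq:inverse}
|g'/e'|\circ F\asymp1,\qquad |G'\circ F-u|\le C\eps\qquad\text{on }W(t_1).
\end{equation}
By the first relation and Lemma \ref{lem:chart}(1), the differential of $G'\circ v^{-1}$ at $G(z_0)$ is bounded. By the second, the differential of $(G'\circ v^{-1})\circ(G\circ u^{-1})$ at $u(z_0)$ is $I+O(\eps)$. Thus $|d(G\circ u^{-1})X|\ge c|X|$ at $u(z_0)$, and $n\le m$.

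From now on $z_0=a$. The point $w_0=F(a)$ satisfies $|v(w_0)|\le r$, $|g'(w_0)|\ge ck_2(w_0)$ and $|G'(w_0)|\le C\eps\le r$. So the above applies to $T^{-1}$ at $w_0$, and $m\le n$. As the second derivatives of $G\circ u^{-1}$ are bounded, this map is uniformly bi-Lipschitz on $4t_2\B$ for a constant $t_2\le t_1/4$.

\emph{Step 3. The Jacobian.} Put $\omega=g/(e'\circ F)$, and define $\gamma$ on $G(U(4t_2))$ by
$$\gamma\circ G=\log\bigl(|\omega|^p/|J_F|^2\bigr).$$
Then $\gamma$ is pluriharmonic, and $|\gamma|\le C$ by Lemma \ref{lem:chart}(1) and Step 2. If $\rho'$ is the density of the chart $(v,e')$, then $|g|^p=((\rho'\exp\gamma)\circ G)\,|J_G|^2$.

Fix $z\in U(t_2)$. For a constant $t_3$, the ball $G(z)+2t_3\B$ lies in $G(U(2t_2))$. Take a radial $\kappa'\in C_c^\infty(t_3\B)$ with integral $1$, and set
$$\alpha(x)=\frac{\kappa'(x-G(z))}{\rho'(x)}\cdot\frac{\gamma(x)}{\exp\gamma(x)-1},\qquad H=\alpha(x)\,\theta_1(y/y_0)\,\theta_2(y_0).$$
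Here $\theta_1\in C_c^\infty(4t_2\B)$ equals $1$ on $3t_2\B$, and $\theta_2\in C_c^\infty(\C^*)$ equals $1$ on a sufficiently large annulus. Since $t/(\exp t-1)$ is smooth on $\mathbb R$, we have $\|H\|_{C^l}\le C$.

We use Lemma \ref{lem:equi} again. On $D_1$ the integrand is supported in $U(2t_2)$, because $G$ is injective on $U(4t_2)$. On $D_2$ it is supported in $F(U(2t_2))$. On both sets $\theta_1=\theta_2=1$, by \eqref{eq:inverse}. So the two integrals are $\int\alpha\rho'\exp\gamma$ and $\int\alpha\rho'$. Their difference is $\int\kappa'(x-G(z))\gamma(x)=\gamma(G(z))$. Therefore $|\gamma\circ G|\le C\eps$ on $U(t_2)$.

A holomorphic logarithm of $J_F^{2/p}/\omega$ on $U(t_2)$ thus has real part $O(\eps)$. By the Borel--Carath\'eodory inequality, $J_F^{2/p}=\lambda\omega(1+O(\eps))$ on $U(\tau)$, where $\tau=t_2/2$ and $|\lambda|=1$. Multiplying \eqref{eq:ratio} by $|g|\le Ck_1$ gives \eqref{eq:formula}.
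\end{proof}

\section{Limits of almost isometries}

In this section $T_j:A^p(D_1)\to A^p(D_2)$ are $\eps_j$-isometries with $\eps_j\to0$, the domains are arbitrary bounded domains, and convergence of functions is locally uniform. Two bounded sequences $(f_j),(f_j')$ in $A^p(D)$ are called \emph{asymptotically disjoint} if $\int|f_jf_j'|^{p/2}\to0$.

\begin{lem}\label{lem:disj}
Let $(f_j)$ and $(f'_j)$ be bounded sequences.
\begin{itemize}
\item[(1)] Asymptotic disjointness is preserved by $(T_j)$ and by $(T_j^{-1})$.
\item[(2)] If $f_j\to0$, then $(f_j)$ is asymptotically disjoint from every constant sequence.
\item[(3)] If $(f_j),(f'_j)$ are asymptotically disjoint and $f'_j\to f'\ne0$, then $f_j\to0$.
\end{itemize}
\end{lem}

\begin{proof}
As in \cite{Lam}, we use $Q(x,y)=|x+y|^p+|x-y|^p-2|x|^p-2|y|^p$. For $p\ne2$ this function has constant sign and vanishes exactly where $xy=0$. By homogeneity and compactness, for every $\delta>0$ each of $|Q|$ and $|xy|^{p/2}$ is at most $\delta(|x|^p+|y|^p)$ plus $C_\delta$ times the other. So asymptotic disjointness is equivalent to $\int Q(f_j,f'_j)\to0$. This is a condition on norms, which proves (1). For (2), use the Cauchy--Schwarz inequality outside a large compact set. In (3), every limit $f$ of a subsequence of $(f_j)$ satisfies $ff'=0$, so Montel's theorem gives $f_j\to0$.
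\end{proof}

The next statement is an analogue of H.~Cartan's theorem on limits of automorphisms.

\begin{prop}\label{prop:cartan}
Suppose that $T_j\phi\not\to0$ for some $\phi$. Then there is a surjective linear isometry $S$ such that, along a subsequence, $T_jf\to Sf$ and $T_j^{-1}h\to S^{-1}h$ for all $f$ and $h$.
\end{prop}

\begin{proof}
By Montel's theorem and separability, we may assume that $T_jf\to Sf$ and $T_j^{-1}h\to Rh$ for all $f,h$, with $\psi:=S\phi\ne0$. By Fatou's lemma $S$ and $R$ are contractions. If $R\psi=0$, then $(T_j^{-1}\psi)$ and $(\phi)$ are asymptotically disjoint. So are $(\psi)$ and $(T_j\phi)$, which is absurd. Thus $R\ne0$ as well.

Let $(f_j)$ be bounded with $f_j\to0$. It is asymptotically disjoint from $(\phi)$, so $T_jf_j\to0$ by Lemma \ref{lem:disj}. Taking $f_j=T_j^{-1}h-Rh$ gives $SRh=h$. As $R\ne0$, the same argument gives $RS=I$. Hence $S$ is a surjective isometry.
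\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Otherwise there are $\eps_j$-isometries $T_j$, with $\eps_j\le1/j$ and $|T_j1(b)|\ge\eta$, for which the conclusion fails with $C=j$. Pass to the subsequence given by Proposition \ref{prop:cartan}. By Theorem \ref{thm:old}, there is a biholomorphic map $\Phi:D_1\to D_2$ with $S^{-1}\psi=\bar\lambda(\psi\circ\Phi)J_\Phi^{2/p}$. Hence $T_j^{-1}1$ converges to a function without zeros, and the maps $F_j$ defined by $T_j$ converge to $\Phi$. For large $j$, $F_j$ embeds a fixed neighborhood of $\overline U$ into a fixed compact subset of $D_2$, and $J_\Phi^{2/p}(J_{F_j}/J_\Phi)^{2/p}$ is a branch of $J_{F_j}^{2/p}$ there.

For $a\in\overline U$, apply Proposition \ref{prop:local} to affine charts at $a$ and $F_j(a)$. Then $G=v\circ F_j$ and $G(a)=0$, and all constants are independent of $a$ and $j$. We get the required estimate on a ball of fixed radius about $a$, with a constant $\lambda_{j,a}$. Taking $\phi=1$ shows that the constants of two intersecting balls differ by $O(\eps_j)$. A fixed finite family of these balls covers the connected set $\overline U$. So the estimate holds on $U$ with a single $\lambda_j$ and with $C$ independent of $j$, a contradiction.
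\end{proof}

\section{$p$-regularity of bounded domains}\label{sec:reg}

In a $(p,s)$-regular domain we write $(u_a,e_a)$ and $U_a(t)$ for a chart at $a$ and its balls. By Lemma \ref{lem:chart}(3), $d$ induces the usual topology, and $U_a(c\sigma)\subset B(a,\sigma)\subset U_a(C\sigma)$ for small $\sigma$. Moreover, a $\sigma$-separated set has at most $C_\sigma$ points in each $U_a(4r)$.

The squeezing function $s_D(a)$ is the supremum of the numbers $t$ for which there is an injective holomorphic $\varphi:D\to\B$ with $\varphi(a)=0$ and $\varphi(D)\supset t\B$. We use the following known facts.
\begin{itemize}
\item[(F1)] On a bounded domain, $s_D$ is positive, continuous and biholomorphically invariant. If $\inf s_D>0$, then $D$ is pseudoconvex \cite{DGZ1}.
\item[(F2)] On convex domains without complex lines, $s_D\ge c(n)>0$ \cite{KZ,NA}. Bounded homogeneous domains are biholomorphic to such domains \cite{VGP}.
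\item[(F3)] If $D$ is strongly pseudoconvex, then $s_D\to1$ at $\partial D$ \cite{DGZ2}.
\item[(F4)] If $D$ is strongly pseudoconvex, there are a bounded strongly convex $C^2$ domain $\Omega\subset\C^q$ and a closed holomorphic embedding $\Pi$ of a neighborhood of $\overline D$ in $\C^q$, transversal to $\partial\Omega$, with $D=\Pi^{-1}(\Omega)$ \cite{For}. The map $f\mapsto f\circ\Pi$ sends $H^\infty(\Omega)$ onto $H^\infty(D)$ \cite{HL}.
\end{itemize}

\begin{prop}\label{prop:examples}
Let $D$ be bounded with $\inf s_D>s_0>0$. If $D$ is simply connected or $p<2$, then $D$ is $(p,s)$-regular with $s=s(n,p,s_0)$. If $D$ is strongly pseudoconvex, then it is $p$-regular. In all cases the charts can be chosen with $|u_a|\le1/s_0$.
\end{prop}

\begin{proof}
Take $\varphi$ as above with $t=s_0$. It suffices to find $f\ne0$ with $|f(a)|^p\ge c|J_\varphi(a)|^2\|f\|^p$, for then $(\varphi/s_0,\,s_0f/\|f\|)$ is a chart. If $D$ is simply connected, take $f=J_\varphi^{2/p}$ (cf.\ \cite{DWZZ}).

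Let $p<2$ and $J=J_{\varphi^{-1}}$. The Ohsawa--Takegoshi theorem \cite{OT} gives a holomorphic $h$ on $\varphi(D)$ with $h(0)=1$ and $\int|h|^2|J|^{4/p}\le C|J(0)|^{4/p}$. By H\"older's inequality $\int|h|^p|J|^2\le C|J(0)|^2$, and we take $f=h\circ\varphi$.

Let $D$ be strongly pseudoconvex, let $\zeta\in\partial D$ be nearest to $a$, and let $\delta=|a-\zeta|$. Then $D$ contains a polydisc about $a$ with radii $c\delta,c\sqrt\delta,\dots,c\sqrt\delta$, so $|J_\varphi(a)|^2\le C\delta^{-n-1}$. Composing $\Pi$ with the normalized complex affine supporting function of $\Omega$ at $\Pi(\zeta)$, we get $h$ with $h(\zeta)=0$, $|dh(\zeta)|\asymp1$ and $\re h\ge c|z-\zeta|^2$ on $D$. Hence $\{z\in D:|h|<t\}$ has volume at most $Ct^{n+1}$. For $Np>n+1$, the function $f=(h+\delta)^{-N}$ satisfies $\|f\|^p\le C\delta^{n+1-Np}$ and $|f(a)|\ge c\delta^{-N}$.
\end{proof}

\begin{lem}\label{lem:complete}
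A bounded $(p,s)$-regular domain whose maps $u_a$ are uniformly bounded is $A^p$-complete and not of BBDT.
\end{lem}

\begin{proof}
Since $d$-balls of a fixed small radius are relatively compact, for small fixed $t$ the set $U_a(t)$ leaves every compact set as $a\to\partial D$. Its volume is at least $c|J_{u_a}(a)|^{-2}$. So $k_D(a)^p\ge s|J_{u_a}(a)|^2\to\infty$, and $D$ is $A^p$-complete.

If $D$ were of BBDT, a small disc meeting the hypersurface only at its center would give a holomorphic $f:\Delta\to\C^n$ with $f(\Delta\setminus\{0\})\subset D$ and $f(0)\in\partial D$. The bounded maps $u_a\circ f$ extend over $0$, so $|u_{f(t)}(f(t'))|\le C|t-t'|$ for small $t,t'\ne0$. Fixing $t$ and letting $t'\to0$, we see that $f(t')$ stays in $U_{f(t)}(1/2)\Subset D$, a contradiction.
\end{proof}

We now show that a point satisfying \eqref{eq:hyp} always exists.

\begin{prop}\label{prop:conc}
Let $D_1$ be as in Theorem \ref{thm:unif}, and let $(v,e')$ be an $s$-chart at $b$ of an arbitrary bounded domain $D_2\subset\C^m$. There are $\eta,\eps_0>0$ such that, for every $\eps$-isometry with $\eps\le\eps_0$, some $a\in D_1$ satisfies \eqref{eq:hyp}. These constants depend on the same data as $\eps_0$ in Theorem \ref{thm:unif}.
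\end{prop}

\begin{proof}[Proof for $p<2$]
Take $\theta\in C_c^\infty(r\B^m)$ with $0\le\theta\le1$ and $\theta=1$ on $\frac r2\B^m$. Let $\mu$ be the measure on $D_1$ with density $\theta(G)|g|^p$. By Lemma \ref{lem:equi}, $4c_0\le\mu(D_1)\le C$ for a constant $c_0>0$. Suppose that $|g|<\eta k_1$ on $S=\{g\ne0,\ |G|<r\}$. We shall choose an integer $M$, then $\eta$, then $\eps_0$. The other constants do not depend on these three.

Fix a small constant $\sigma$ and a maximal $\sigma$-separated set $\{a_i\}\subset D_1$. Put $e_i=e_{a_i}$ and $\gamma_i=\sup_{B(a_i,\sigma)}|g|/k_1$. The sub-mean value inequality in charts gives $\gamma_i^p\le C\int_{B(a_i,2\sigma)}|g|^p$, and these balls have bounded overlap. Partition $S$ into Borel sets $S_i\subset B(a_i,\sigma)$. By Lemma \ref{lem:chart}(1),
$$\sum\gamma_i^p\le C,\qquad \mu(S_i)\le C\eta^p,\qquad \gamma_i|e_i|\ge c_1|g|\ \text{ on }S_i.$$
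Choose $N$ with $\mu(S_1\cup\dots\cup S_N)\ge3c_0$, and let $R=(\gamma_ie_i)_{i\le N}:D_1\to\C^N$. Since $p<2$, we have $\int|R|^p\le\sum\gamma_i^p\le C$. So $\mu\{|R|>A|g|\}\le c_0$ for a constant $A$.

For $\xi\in\C^N$ put $\psi_\xi=\langle R,\xi\rangle\in A^p(D_1)$. Let $V$ be the subspace of those $\xi$ for which $T\psi_\xi$ vanishes to order at least $M$ at $b$. Its codimension is at most $M^m$. Let $P$ be the orthogonal projection onto $V$, and let $\mathbf b_i$ be the standard basis vectors. Then $\sum|(I-P)\mathbf b_i|^2\le M^m$. Hence $|(I-P)\mathbf b_i|\le c_1/(2A)$ with at most $CM^m$ exceptions. If $\eta$ is small in terms of $M$, the exceptional $S_i$ have total measure at most $c_0$. At a point of any other $S_i$, $i\le N$, at which $|R|\le A|g|$, we have
$$c_1|g|\le|\langle R,\mathbf b_i\rangle|\le|PR|+c_1|g|/2.$$
Thus $c_1|g|/2\le|PR|\le A|g|$ on a set of $\mu$-measure at least $c_0$.

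Let $\xi$ be a standard complex Gaussian vector in $V$. Then $\psi_\xi(z)$ is Gaussian with standard deviation $|PR(z)|$. Fix a nonzero smooth $\kappa\ge0$ supported in $\{t\in\C:1<|t|<2\}$. We obtain
$$\mathbb E\int\kappa(\psi_\xi/g)\,d\mu\ge2c_2>0,\qquad \mathbb E\|\psi_\xi\|^p\le C.$$
The first random variable is bounded by a constant. By Markov's inequality, some $\xi\in V$ therefore satisfies both $\|\psi_\xi\|\le C$ and $\int\kappa(\psi_\xi/g)\,d\mu\ge c_2$.

By Lemma \ref{lem:chart}(1) and the Schwarz lemma, $|T\psi_\xi/e'|\le C8^{-M}<1$ on $\{|v|<r\}$ if $M$ is large. So $\theta(v)\kappa(T\psi_\xi/e')=0$ on $D_2$. Lemma \ref{lem:equi} now gives $c_2\le C\eps$, which is false for small $\eps$.
\end{proof}

For $p>2$ the bound on $\int|R|^p$ is not available, and we use convexity instead.

\begin{lem}\label{lem:helly}
Let $\Omega\subset\C^q$ be a convex domain, $K\subset\Omega$ a compact set, $\chi$ a bounded linear functional on $H^\infty(\Omega)$, and $0<\delta\le1/4$. For $\|f\|_\infty\le1$ put $Z_f=\{z\in K:|f(z)-\chi(f)|\le\delta\}$. If any $2q+1$ of these sets have a common point, then there is $a\in K$ with $|f(a)-\chi(f)|\le C_q\delta$ whenever $\|f\|_\infty\le1$.
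\end{lem}

\begin{proof}
Let $\ell$ range over the complex affine functions with $\re\ell>0$ on $\Omega$, and let $f=(\ell-1)/(\ell+1)$. The map $\zeta\mapsto\chi((f-\zeta)/(1-\bar\zeta f))$ is continuous on $\Delta$. For $|\zeta|$ near $1$ it is within $2\delta$ of $-\zeta$, because $f(K)$ is compact in $\Delta$ and the sets $Z$ are nonempty. By the winding number it has a zero. So there is a function $f_\ell$, equal to $\ell$ followed by a conformal map of the right half-plane onto $\Delta$, with $\chi(f_\ell)=0$.

The set $Y_\ell=\{z\in\operatorname{conv}K:|f_\ell(z)|\le\delta\}$ is compact and convex, and contains $Z_{f_\ell}$. By Helly's theorem all the $Y_\ell$ have a common point $z_0$. The linear forms
$$\ell'(X)=\bigl(\ell(z_0+X)-\ell(z_0)\bigr)/\re\ell(z_0)$$
form a bounded set, and $|\ell'(z-z_0)|\le C\delta$ for $z\in Y_\ell$. Put $\|X\|_0=\sup_\ell|\ell'(X)|$. If $\|X\|_0<1$, then $z_0+X\in\Omega$ by convexity. So the Schwarz lemma gives $|f(z)-f(z_0)|\le2\|z-z_0\|_0$ for all $z\in\Omega$ and $\|f\|_\infty\le1$.

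Choose among the $\ell'$ a basis $\ell_1',\dots,\ell'_{q'}$ of their span whose determinant has at least half the supremal modulus. By Cramer's rule $\|X\|_0\le2q\max_i|\ell_i'(X)|$. Hence every $f$ with $\|f\|_\infty\le1$ varies by at most $C_q\delta$ on $Z=\bigcap_iZ_{f_{\ell_i}}$. Since $Z$ meets every $Z_f$, any $a\in Z$ will do.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conc} for $p>2$]
There are a convex domain $\Omega\subset\C^q$, a holomorphic map $\Pi:D_1\to\Omega$ and $c_*>0$ such that for each $a\in D_1$ there is a holomorphic map $f^a:\Omega\to\Delta^n$ with
\begin{equation}\label{eq:star}
f^a(\Pi(a))=0,\qquad\int_{\{\max_i|f_i^a\circ\Pi|<c_*\}}k_1^p\le1/c_*.
\end{equation}
Indeed, let $\Pi$ be a biholomorphic map onto a convex domain, or the map in (F4). Take the bounded charts of Proposition \ref{prop:examples}, and choose $f^a$ with $f^a\circ\Pi=cu_a$. In the second case $c$ can be taken independent of $a$ by the open mapping theorem. Then \eqref{eq:star} follows from Lemma \ref{lem:chart}(1). In the first case $q=n$ and $c_*=c_*(n,p)$, by (F2).

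Fix $\delta\le1/4$ with $(C_q+1)\delta<c_*$, and put
$$\chi(f)=T\bigl((f\circ\Pi)g\bigr)(b)/e'(b),\qquad f\in H^\infty(\Omega).$$
Let $f=(f_i)$ be a tuple of at most $2q+1$ functions with $\|f_i\|_\infty\le1$; note that $n\le q$. By Lemma \ref{lem:chart}(1), $T((f_i\circ\Pi)g)/e'$ is within $\delta/2$ of $\chi(f_i)$ on $\{|v|<c\delta\}$. Apply Lemma \ref{lem:equi} with denominator $g$, numerators $T^{-1}(ve')$ and $(f_i\circ\Pi)g$, and a bump function centered at $(0,(\chi(f_i))_i)$. For small $\eps$ it shows that
$$E_f=\{g\ne0,\ |G|<r,\ \max_i|f_i\circ\Pi-\chi(f_i)|<\delta\}$$
satisfies $\int_{E_f}|g|^p\ge c_3$, with $c_3>0$ independent of $f$ and $T$.

Choose a compact $K'\subset D_1$ with $\int_{D_1\setminus K'}|g|^p<c_3$. It meets every $E_f$, so Lemma \ref{lem:helly} applies to $K=\Pi(K')$. It yields $a'\in K'$ with $|\chi(f_i^{a'})|\le C_q\delta$ for all $i$. By \eqref{eq:star}, the integral of $k_1^p$ over $E_{f^{a'}}$ is at most $1/c_*$. Hence $|g(a)|^p\ge c_*c_3k_1(a)^p$ at some $a\in E_{f^{a'}}$.
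\end{proof}

\section{The diffeomorphism associated to an almost isometry}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
\emph{Step 1. Local maps exist everywhere.} For $w\in D_2$ put $\iota(w)=\ev_w\circ T$, so that $d(\iota(w),\iota(w'))\asymp d(w,w')$. Formula \eqref{eq:formula} implies $d(z,\iota(F(z)))\le C\eps$. Conversely, Lemma \ref{lem:chart}(2), applied in $D_2$ to $\ev_a\circ T^{-1}$, gives constants $\delta_0,\eta_0$ with the following property: if $d(a,\iota(b))\le\delta_0$, then \eqref{eq:hyp} holds with $\eta=\eta_0$ for any $s$-chart at $b$.

Let $E$ be the set of $a\in D_1$ for which such a $b$ exists. For small $\eps$ it is nonempty, by Propositions \ref{prop:conc} and \ref{prop:local}, and $n=m$. By Proposition \ref{prop:local} with $\eta=\eta_0$, it contains a $d$-ball of fixed radius about each of its points. So $E$ is open and closed, and $E=D_1$.

For each $a\in D_1$ we now have a chart map $v_a$ of $D_2$ and a holomorphic map $F_a:U_a(\tau)\to\{|v_a|<2r\}$ as in Proposition \ref{prop:local}, with constants depending only on $n,p,s$. By the triangle inequality,
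\begin{equation}\label{eq:overlap}
d(F_a(z),F_{a'}(z))\le C\eps\qquad\text{on }U_a(\tau)\cap U_{a'}(\tau).
\end{equation}

\emph{Step 2. Gluing.} We use a variant of the center of mass construction \cite{Kar}. Fix $t$ so small that $U_a(2t)\subset U_{a'}(\tau)$ whenever $U_a(t)$ meets $U_{a'}(t)$. Choose a maximal $\sigma$-separated set $\{a_i\}$, with $\sigma$ so small that the sets $U_{a_i}(t/2)$ cover $D_1$. Each $U_a(t)$ meets boundedly many $U_{a_i}(t)$. Normalizing bump functions of the $u_{a_i}$, we get a partition of unity $\{\theta_i\}$ subordinate to $\{U_{a_i}(t)\}$, with uniformly bounded derivatives in charts. Write $F_i,v_i$ for $F_{a_i},v_{a_i}$, and put
$$\mathcal E(z,w)=\sum_i\theta_i(z)\,|v_i(w)-v_i(F_i(z))|^2,\qquad z\in D_1,\ w\in D_2.$$

Let $z\in U_a(t)$, and consider only those $i$ for which $U_{a_i}(t)$ meets $U_a(t)$. By \eqref{eq:overlap} and Lemma \ref{lem:chart}(3),
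$$\mathcal E(z,F_a(z))\le C\eps^2,\qquad \mathcal E(z,w)\ge c\min_id(w,F_i(z))^2.$$
So $\mathcal E(z,\cdot)$ attains its minimum, and only at points $w=v_a^{-1}(v_a(F_a(z))+y)$ with $|y|\le C\eps$.

In the variables $x=u_a(z)$ and $y$, the maps $A_i=v_i(w)-v_i(F_i(z))$ are bounded and holomorphic on $2t\B\times c\B$. They are uniformly bi-Lipschitz in $y$, and $A_i(x,0)=O(\eps)$. Hence $A_i$ and $\partial_xA_i$ are $O(\eps)$ for $|x|<t$, $|y|\le C\eps$. On this set the real second derivatives satisfy $\nabla_y^2\mathcal E\ge cI$ and $\nabla_x\nabla_y\mathcal E=O(\eps)$. So the minimizer is unique, and we call it $F(z)$. By the implicit function theorem $F$ is smooth, and
\begin{equation}\label{eq:C1}
\|v_a\circ F\circ u_a^{-1}-v_a\circ F_a\circ u_a^{-1}\|_{C^1(t\B)}\le C\eps.
\end{equation}

\emph{Step 3. $F$ is a diffeomorphism.} By \eqref{eq:C1}, $F$ is an embedding on $U_a(t)$ whose image contains $B(F(a),c)$. So $F(D_1)$ is open and closed, and $F$ is onto. Also $d(z,\iota(F(z)))\le C\eps$ for all $z$. If $F(z)=F(z')$, then $d(z,z')\le C\eps$, so $z'\in U_z(t)$ and $z'=z$.

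\emph{Step 4. The estimates.} In a chart, with $L$ as in \eqref{eq:L},
$$\beta(x;X)=\operatorname{dist}\bigl(dL_x(X),\C L(x)\bigr)/\|L(x)\|.$$
This expression does not change if $L$ is multiplied by a holomorphic function without zeros. On $4r\B$ it is comparable to $|X|$, as one sees by testing on the functions $(u_i-x_i)e$, and it is uniformly Lipschitz in $(x,X)$ for bounded $X$. Let $L'$ be the corresponding map for the chart $v_a$. By \eqref{eq:ratio} and Cauchy's estimate, the holomorphic maps $z\mapsto\ev_z/g(z)$ and $z\mapsto L'(G(z))\circ T$ agree at $a$ to first order, up to $O(\eps)$. This proves (2) at $a$ for the map $F_a$. For $F_a$, (1) is trivial and (3) follows from \eqref{eq:formula}. Writing the three estimates in the charts, with (3) divided by $|J_{u_a}|^{2/p}\asymp k_1$, we see from \eqref{eq:C1} that they hold for $F$ at $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
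By (F1)--(F3) and Proposition \ref{prop:examples}, $D_1$ satisfies the hypotheses of Theorem \ref{thm:unif} and Lemma \ref{lem:complete}. So the second assertion follows from the first and Theorem \ref{thm:old}. Let $T_j:A^p(D_1)\to A^p(D_2)$ be $\frac1j$-isometries.

\emph{Cases (b) and (c).} Fix a chart $(v,e')$ of $D_2$. Proposition \ref{prop:conc} gives, for large $j$, points $a_j$ with $|T_j^{-1}e'(a_j)|\ge\eta k_1(a_j)$. As $D_1$ is simply connected, each $\gamma\in\operatorname{Aut}(D_1)$ induces an isometry $W_\gamma\phi=(\phi\circ\gamma)J_\gamma^{2/p}$, and $|W_\gamma\phi|/k_1=(|\phi|/k_1)\circ\gamma$. Replacing $T_j^{-1}$ by a suitable $W_{\gamma_j}T_j^{-1}$, we may assume that the $a_j$ stay in a compact set. Then $T_j^{-1}e'\not\to0$, and Proposition \ref{prop:cartan} gives an isometry.

\emph{Case (a).} We adapt the proof of Wong's theorem \cite{Wong} by squeezing maps, as in \cite{DGZ2}. Suppose that the spaces are not isometric. Then $T_j1\to0$ by Proposition \ref{prop:cartan}. By Lemma \ref{lem:disj}(2) there are $l_j\ge j$ with $\int|T_{l_j}1\cdot T_j1|^{p/2}\le1/j$. The maps $S_j=T_j^{-1}T_{l_j}$ are $\frac3j$-isometries of $A^p(D_1)$, and $S_j1\to0$ by Lemma \ref{lem:disj}(1) and (3).

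Let $F_j:D_1\to D_1$ be the diffeomorphisms given for $S_j$ by Theorem \ref{thm:unif}. Fix $a\in D_1$ and put $b_j=F_j(a)$. Estimate (3) of that theorem gives $|S_j1(b_j)|\,|\det_{\mathbb R}dF_j(a)|^{1/p}\to1$. If a subsequence of $(b_j)$ stayed in a compact set, the determinants would be bounded by estimate (2), contradicting $S_j1\to0$. So $b_j\to\partial D_1$.

By (F3) there are injective holomorphic maps $\varphi_j:D_1\to\B$ with $\varphi_j(b_j)=0$ and $\varphi_j(D_1)\supset t_j\B$, where $t_j\to1$. Cauchy's estimate in the bounded charts gives $|d\varphi(X)|\le C\|\varphi\|_\infty\beta_1(\cdot\,;X)$ for all bounded holomorphic $\varphi$. It also gives $\beta_1(\cdot\,;d\varphi_j^{-1}(X))\le C|X|$ on each compact subset of $\B$, for large $j$. By estimates (1) and (2), the maps $\varphi_j\circ F_j$ and $F_j^{-1}\circ\varphi_j^{-1}$ are therefore locally uniformly Lipschitz, and their $\bar\partial$-derivatives tend to $0$. A subsequence converges to holomorphic maps $\Phi:D_1\to\overline\B$ and $\Psi:\B\to\overline{D_1}$ with $\Phi(a)=0$ and $\Psi(0)=a$. The maximum principle for plurisubharmonic defining functions shows that they take values in $\B$ and $D_1$. So they are inverse to each other. Thus $D_1$ is homogeneous, and case (b) gives a contradiction.
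\end{proof}

\section{A counter-example, and sharpness of the estimates}\label{sec:ex}

Let $\mathbb H$ be the upper half-plane and $c_j=j+\sqrt{-1}$ for $j\in\mathbb Z$. For a complex sequence $t=(t_j)$ with $|t_j|\le1/20$, put
$$\Omega_t=\mathbb H\setminus\bigcup_j\{|z-c_j-t_j|\le1/10\}.$$

\begin{lem}\label{lem:move}
If $\delta=\sup_j|t'_j-t_j|$ is small, there is a $C\delta^{\min(1,p)}$-isometry from $A^p(\Omega_t)$ onto $A^p(\Omega_{t'})$, with $C=C(p)$.
\end{lem}

\begin{proof}
Fix an integer $N$ with $N\min(1,p)>2$. For $f\in A^p(\Omega_t)$ let $M_j$ be the maximum of $|f|$ on $\{1/5\le|z-c_j|\le2/5\}$. Then $\sum M_j^p\le C\|f\|^p$. The function $W=\sum M_j|z-\bar c_j|^{-N}$ satisfies $\|W\|_{L^p(\mathbb H)}\le C\|f\|$, by subadditivity if $p\le1$ and by Jensen's inequality if $p>1$. Put
$$P_j(z)=\frac1{2\pi\sqrt{-1}}\oint\frac{f(\zeta)}{z-\zeta}\Bigl(\frac{\zeta-\bar c_j}{z-\bar c_j}\Bigr)^Nd\zeta,$$
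where the contour is a circle closely surrounding the $j$-th hole and leaving $z$ outside. Then $|P_j|+|P_j'|\le CM_j|z-\bar c_j|^{-N}$ for $\operatorname{Im}z>-1/2$ and $|z-c_j|\ge1/4$. Moreover, $Q_j=f-P_j$ extends holomorphically over the $j$-th hole, and $|Q_j|\le CM_j$ for $|z-c_j|\le2/5$. With $h_j=t'_j-t_j$, the function
$$Tf=\Bigl(f-\sum_jP_j\Bigr)+\sum_jP_j(\cdot-h_j)$$
is holomorphic on $\Omega_{t'}$.

Let $\Psi(z)=z+\sum h_j\theta(z-c_j)$, where $\theta$ is a cut-off function equal to $1$ for $|z|\le0.32$ and to $0$ for $|z|\ge0.36$. This is a diffeomorphism $\Omega_t\to\Omega_{t'}$ with Jacobian $1+O(\delta)$. For $z\in\Omega_t$ with $|z-c_j|\le0.3$,
$$Tf(\Psi(z))-f(z)=Q_j(\Psi(z))-Q_j(z)+\sum_{l\ne j}\bigl[P_l(\Psi(z)-h_l)-P_l(\Psi(z))\bigr].$$
Outside these discs the same formula holds with $f$ in place of $Q_j$ and the sum taken over all $l$. So $|Tf\circ\Psi-f|\le C\delta W$, and $\|Tf\circ\Psi-f\|\le C\delta\|f\|$. The operator $T'$ obtained by exchanging $t$ and $t'$ satisfies the same estimate with $\Psi^{-1}$. Hence $T'T-I$ and $TT'-I$ have norm $O(\delta)$, and $T$ is invertible. The lemma follows.
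\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Fix an irrational $\alpha$. For $x\in\mathbb R$ let $\Omega^x=\Omega_t$ with $t_j=\frac{\sqrt{-1}}{20}\cos2\pi(j\alpha+x)$. If $x-y$ lies in the dense group $\Gamma=\mathbb Z+\alpha\mathbb Z$, then $\Omega^x$ and $\Omega^y$ are translates of each other. By Lemma \ref{lem:move}, all the spaces $A^p(\Omega^x)$ are therefore almost isometric.

By a theorem of He and Schramm \cite{HS}, a conformal map between domains on the sphere bounded by countably many disjoint circles is a M\"obius transformation. So a conformal map $\Omega^x\to\Omega^y$ is M\"obius. It fixes $\infty$, the only accumulation point of the holes, and hence preserves $\mathbb H$. As all holes have the same radius, it is a translation by an integer. This forces $x-y\in\Gamma$. Thus there are uncountably many conformal classes.

We check that $\Omega^x$ is $p$-regular with uniformly bounded chart maps. If $|a-c_j|\ge1/4$ for all $j$, take $\varphi(z)=(z-a)/(z-\bar a)$ and $f=(\varphi')^{2/p}$. If $|a-c_j|<1/4$, let $\varphi$ be a M\"obius map of the exterior of the $j$-th hole onto $\Delta$ with $\varphi(a)=0$. Let $a^*$ be the reflection of $a$ in the boundary of this hole, and take $f=(z-a^*)^{-N}$ with $Np>2$. Here $|\varphi'(a)|^{-1}\asymp|a-a^*|\asymp\operatorname{dist}(a^*,\Omega^x)$. In both cases $c\Delta\subset\varphi(\Omega^x)\subset\Delta$ and $|f(a)|^p\ge c|\varphi'(a)|^2\|f\|^p$, which gives a chart.

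Let $D^x\subset\Delta$ be the image of $\Omega^x$ under the Cayley transform. The derivative of this map has a logarithm on $\mathbb H$, so it transports $A^p$ isometrically and carries charts to charts. The domains $D^x\times\Delta^{n-1}$ are $p$-regular, by taking products of charts. By Lemma \ref{lem:complete} they are $A^p$-complete and not of BBDT.

An element $f$ of $A^p(D^x\times\Delta^{n-1})$ is a power series in $\zeta\in\Delta^{n-1}$ which converges locally uniformly in $A^p(D^x)$. So an $\eps$-isometry $A^p(D^x)\to A^p(D^y)$ can be applied to each $f(\cdot,\zeta)$. By Fubini's theorem this gives an $\eps$-isometry for the products.

Finally, a biholomorphic map $D^x\times\Delta^{n-1}\to D^y\times\Delta^{n-1}$ lifts to an automorphism of $\Delta^n$, which is a product of disc automorphisms up to a permutation. The lift conjugates the deck groups, and these act nontrivially on the first factor only. So it preserves that factor and induces a conformal map $D^x\to D^y$. Hence $x-y\in\Gamma$.
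\end{proof}

We end with two examples concerning Theorem \ref{thm:unif}. Let $R_\rho=\{\rho<|z|<1\}$. By Gr\"otzsch's inequality, a diffeomorphism between $R_\rho$ and $R_{\rho'}$, $\rho<\rho'$, has maximal dilatation at least $\log\rho/\log\rho'$.

\emph{The order $\eps$ in (1) is optimal for $p\ge1$.} Let $\rho=1/2$ and $\rho'=\rho+\delta$. These annuli are uniformly $p$-regular, with charts as above. Let $f=f_++f_-$, where $f_-$ is the principal part of the Laurent series, and put $Tf(z)=f_+(z)+f_-(\rho z/\rho')$. Take a diffeomorphism $\Psi:R_\rho\to R_{\rho'}$ which is $O(\delta)$-close to the identity in $C^1$, and which equals $\rho'z/\rho$ for $|z|\le0.6$ and $z$ for $|z|\ge0.9$. Then $|Tf\circ\Psi-f|\le C\delta\|f\|$, so $T$ is a $C\delta$-isometry. But every diffeomorphism $R_\rho\to R_{\rho'}$ has dilatation at least $1+c\delta$.

\emph{The constants must depend on $s$.} Let $\Lambda=\log(1/\rho)$. By Laurent expansion,
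$$(f,c,h)\longmapsto f(z)+c\,(2\pi\Lambda)^{-1/p}z^{-2/p}+\rho^{-2/p}h(z/\rho)$$
is a bijection from the $\ell^p$-sum $A^p(\Delta\setminus\{0\})\oplus\C\oplus A^p(\C\setminus\overline\Delta)$ onto $A^p(R_\rho)$. The middle term is omitted unless $2/p$ is an integer. The exponents occurring in $f$ are greater than $-2/p$, and those in $h$ are less than $-2/p$. So as $\rho\to0$, the three terms have all but a uniformly small fraction of their mass in $\{|z|>1/\Lambda\}$, $\{\rho\Lambda<|z|<1/\Lambda\}$ and $\{|z|<\rho\Lambda\}$ respectively. The map is therefore an $o(1)$-isometry. Hence there are $o(1)$-isometries from $A^p(R_\rho)$ onto $A^p(R_{\rho^2})$, while every diffeomorphism between these annuli has dilatation at least $2$.

\end{document}
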